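\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mto}{\multimap}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Common weak index pairs and the Conley index]{Common weak index pairs and the homotopy property of the Conley index for discrete multivalued dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the homotopy (continuation) property of the Conley index for discrete multivalued dynamical systems, established in [B.~Batko, {\em SIAM J. Applied Dynamical Systems}, 16 (2017), pp.~1587--1617]. One compactness argument and an explicit formula produce a weak index pair that serves all nearby parameters at once. On this pair the index maps are equal, by the homotopy axiom of cohomology. We also give a short proof of the additivity property. Both theorems are proved under their original assumptions.
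\end{abstract}

\maketitle

%-------------------------------------------------------------------
\section{Introduction}

The Conley index was defined for flows in \cite{C78}, and later for maps (cf. \cite{RS88,M90,FR00}) and multivalued maps (cf. \cite{KM95}). Batko and Mrozek \cite{BM16} extended the multivalued theory to all compact sets $N$ with $\Inv N\subset\Int N$. In this generality the image of $\Inv N$ may stick out of $N$, so index pairs may fail to exist, and weak index pairs take their place. The extension is meant for multivalued maps built from data, and it is the homotopy property that carries information from such a map to the system which produced the data (cf. \cite{BMMP20}).

The homotopy property says that the index is constant along a family $F_\lambda$ with a common isolating neighborhood. It was proved by Batko \cite[Theorem 6.1]{B17}, following the scheme of \cite{M90}. That proof starts from the existence theorem for weak index pairs and builds thirteen strictly nested pairs for one map $F_\mu$. It then inserts pairs for $F_\lambda$ between them, checks that the inclusions intertwine the index maps, and shows that they become isomorphisms after the Leray reduction.

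We use one pair. Let $G:N\mto N$ be the union of the maps $F_\lambda$ with $|\lambda-\mu|\le 1/n$, with values thickened by $1/n$. For a suitable $n$ the sets
\begin{equation}\label{eq:pair}
P_1:=G^n(N),\qquad P_2:=\bigcup_{k=0}^{n-1}G^k(P_1\cap\bd N)
\end{equation}
form a weak index pair for all these $F_\lambda$. The family is then a homotopy of maps between two fixed pairs, and the theorem follows.

The strategy has well known predecessors. For continuous maps, pairs that survive perturbation were constructed by Robbin and Salamon \cite{RS88}, by Kaczynski and Mrozek \cite{KM97}, and by Franks and Richeson \cite{FR00}. The last authors use the $\varepsilon$-chains of Easton \cite{E89} and deduce continuation from the stability of their pairs. Those pairs contain the image of the invariant set, which cannot be arranged in the present setting. As far as we know, the idea of obtaining stability from a multivalued enlargement goes back to \cite{KM97}.

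The closest work on weak index pairs is that of Batko, Mischaikow, Mrozek and Przybylski \cite[Section 3]{BMMP20}. To study continuous approximations, they show that isolation survives a small enlargement of the graph, and note that a weak index pair for a map is also one for its multivalued selections. A common pair can be obtained by combining these ideas with the existence theorem \cite[Theorem 4.12]{BM16}. That theorem, however, rests on a study of the positive and negative invariant parts of $N$ and of the compactness and semicontinuity of infinite unions of iterates \cite[Lemmas 2.9--2.11]{KM95}. Our contribution is formula \eqref{eq:pair}, which makes all of this unnecessary. The unions in it are finite, so compactness is automatic, and the thickening puts the invariant set in the interior of $P_1$. Existence and stability thus come from the same single limit argument. The formula may be viewed as an $n$-step version of the pair given for isolating blocks in \cite[Theorem 4.4]{B17}.

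The other long proof in \cite{B17} is that of the additivity property, which passes to an extended dynamical system on a subset of $X\times[0,1]$. We replace it by a short computation in $X$. The Wa\.zewski and commutativity properties already have direct proofs in \cite{B17}, and we do not return to them.

Sections \ref{sec:prel} and \ref{sec:def} fix the notation and recall the index. In Section \ref{sec:pair} we verify formula \eqref{eq:pair}, and in Section \ref{sec:hom} we deduce the homotopy property, our main result (Theorem \ref{thm:hom}). Section \ref{sec:add} treats additivity. The only result of Conley index theory that we use is that the index is well defined, which both statements presuppose. In Section \ref{sec:ind} we reproduce the proof of the part of this fact that Theorem \ref{thm:hom} needs.

%-------------------------------------------------------------------
\section{Preliminaries}\label{sec:prel}

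Let $X$ be a locally compact metrizable space with a fixed metric $d$. Closure, interior and boundary are taken in $X$. A pair of sets $P_2\subset P_1$ is denoted by $P$. Inclusions, images, unions and intersections of pairs are understood componentwise.

For a multivalued map $F$ we put $F(A):=\bigcup_{x\in A}F(x)$. If $F$ is a self-map, $F^k$ is its $k$th iterate and $F^0$ is the identity. An upper semicontinuous ({\em usc}) map with compact values has a closed graph, and its images of compact sets are compact. A {\em discrete multivalued dynamical system} ({\em dmds}) in the sense of \cite[Definition 2.1]{KM95} is identified with its generator $F:X\mto X$. All we need from that definition is that $F$ is usc with compact values.

\begin{df}
Let $N\subset X$ and let $I$ be an interval of integers. A map $\sigma:I\to N$ is a {\em solution} for $F$ if $\sigma(k+1)\in F(\sigma(k))$ whenever $k,k+1\in I$. The {\em invariant part} of $N$ is
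$$
\Inv(N,F):=\{\sigma(0)\mid \sigma:\Z\to N\text{ is a solution for }F\}.
$$
\end{df}

We write $H^*$ for Alexander--Spanier cohomology and $u|_A$ for the restriction of a class $u$ to a smaller pair $A$. Besides the Eilenberg--Steenrod axioms we use two classical facts (cf. \cite[Chapter 6]{S66}).
\begin{itemize}
\item {\em Strong excision.} If $A,B\subset X$ are closed, then the restriction $H^*(A\cup B,B)\to H^*(A,A\cap B)$ is an isomorphism.
\item {\em The Vietoris--Begle theorem.} If $p$ is a {\em Vietoris map}, that is, a proper continuous surjection with acyclic fibers, then $p^*:H^*(A)\to H^*(p^{-1}(A))$ is an isomorphism for every compact pair $A$ in its target.
\end{itemize}

A map $F:Y\mto X$ is {\em determined by a given morphism} if continuous maps $Y\xleftarrow{\,p\,}\Gamma\xrightarrow{\,q\,}X$ are given such that $p$ is a Vietoris map and $F(y)=q(p^{-1}(y))$ (cf. \cite{G99}). For a compact pair $A$ and a pair $B\supset F(A)$, we restrict $p$ and $q$ to $p^{-1}(A)$ and obtain the induced homomorphism
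$$
F_A^*:=(p^*)^{-1}\circ q^*:H^*(B)\to H^*(A).
$$
It commutes with restrictions, because $p^*$ and $q^*$ do. That is, for $u\in H^*(B)$, a compact pair $A'\subset A$, and $F(A)\subset B'\subset B$, we have
\begin{equation}\label{eq:nat}
(F_A^*u)|_{A'}=F_{A'}^*u,\qquad F_A^*(u|_{B'})=F_A^*u.
\end{equation}

%-------------------------------------------------------------------
\section{Definition of the Conley index}\label{sec:def}

The notions in this section come from \cite{BM16}. Let $F:X\mto X$ be a dmds.

\begin{df}
A compact set $N\subset X$ is an {\em isolating neighborhood} if $\Inv(N,F)\subset\Int N$. The set $\Inv(N,F)$ is then an {\em isolated invariant set}.
\end{df}

\begin{df}
A {\em weak index pair} in an isolating neighborhood $N$ is a pair of compact sets $P_2\subset P_1\subset N$ such that
\begin{itemize}
\item[(a)] $F(P_i)\cap N\subset P_i$ for $i=1,2$,
\item[(b)] $P_1\cap\cl(F(P_1)\setminus P_1)\subset P_2$,
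\item[(c)] $\Inv(N,F)\subset\Int(P_1\setminus P_2)$,
\item[(d)] $P_1\setminus P_2\subset\Int N$.
\end{itemize}
\end{df}

Condition (b) never has to be checked. By (a), the set $F(P_1)\setminus P_1$ misses $N$, so its closure misses $\Int N$, and $P_1\setminus\Int N\subset P_2$ by (d).

Now assume that $F$ is determined by a given morphism, and put
$$
T_N(P):=(P_1\cup(X\setminus\Int N),\;P_2\cup(X\setminus\Int N)).
$$
By (a), $F(P)\subset T_N(P)$. By (d) and strong excision, the restriction $H^*(T_N(P))\to H^*(P)$ is an isomorphism. Hence the formula
\begin{equation}\label{eq:I}
I_P(u|_P):=F_P^*u\qquad\text{for }u\in H^*(T_N(P))
\end{equation}
defines an endomorphism of $H^*(P)$, the {\em index map}.

The {\em Leray functor} $L$ of \cite{M90} takes a graded module with an endomorphism $e$, divides it by $\bigcup_k\ker e^k$, and restricts the induced endomorphism to the intersection of the images of its iterates. The result is a graded module with an automorphism.

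\begin{df}
The {\em Conley index} of $S=\Inv(N,F)$ is
$$
C(S,F):=L(H^*(P),I_P),
$$
where $P$ is any weak index pair in the isolating neighborhood $N$.
\end{df}

Up to isomorphism this depends neither on $P$ nor on the isolating neighborhood $N$ of $S$ \cite[Theorem 6.4]{BM16}. As usual, equality of indices means isomorphism.

%-------------------------------------------------------------------
\section{Weak index pairs for a family of systems}\label{sec:pair}

Let $\Lambda\subset\R$ be a compact interval and let $F:\Lambda\times X\mto X$ be a usc map with compact values such that each $F_\lambda:=F(\lambda,\cdot)$ is a dmds.

\begin{thm}\label{thm:pair}
Let $\mu\in\Lambda$ and let $N$ be an isolating neighborhood for $F_\mu$. There are a compact interval $\Delta$, which is a neighborhood of $\mu$ in $\Lambda$, and a pair $P$ such that, for every $\lambda\in\Delta$, the set $N$ is an isolating neighborhood for $F_\lambda$ and $P$ is a weak index pair for $F_\lambda$ in $N$.
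\end{thm}

\begin{proof}
For $n\ge1$ let $\Delta_n:=\{\lambda\in\Lambda\mid|\lambda-\mu|\le1/n\}$ and define $G_n:N\mto N$ by
$$
G_n(x):=\{y\in N\mid d(y,z)\le 1/n\text{ for some }\lambda\in\Delta_n,\ z\in F_\lambda(x)\cap N\}.
$$
The quadruples $(\lambda,x,y,z)$ occurring here form a closed subset of $\Delta_n\times N^3$. Thus $G_n$ has a compact graph and sends compact sets to compact sets.

We claim that for some $n$
\begin{equation}\label{eq:key}
\text{no solution $\sigma:[-n,n]\to N$ for $G_n$ has $\sigma(0)\in\bd N$.}
\end{equation}
Otherwise, choose such a solution $\sigma_n$ for every $n$. Since $N$ is compact, a diagonal subsequence converges pointwise to a map $\sigma:\Z\to N$ with $\sigma(0)\in\bd N$. For fixed $k$ and $n>|k|$, the point $\sigma_n(k+1)$ is within $1/n$ of a point of $F(\lambda_n,\sigma_n(k))$, for some $\lambda_n\in\Delta_n$. The graph of $F$ is closed, so $\sigma(k+1)\in F_\mu(\sigma(k))$. Hence $\sigma(0)\in\Inv(N,F_\mu)\cap\bd N$, a contradiction.

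Fix $n$ satisfying \eqref{eq:key}, write $\Delta:=\Delta_n$ and $G:=G_n$, and define the compact sets
$$
P_1:=G^n(N),\qquad B:=P_1\cap\bd N,\qquad P_2:=B\cup G(B)\cup\dots\cup G^{n-1}(B).
$$
We have $G(P_1)=G^n(G(N))\subset P_1$, and therefore $P_2\subset P_1$. Condition \eqref{eq:key} says that $G^n(B)=\emptyset$. Consequently, $G(P_2)\subset P_2$ and $G^n(P_2)=\emptyset$.

Let $\lambda\in\Delta$. Property (a) holds because $F_\lambda(P_i)\cap N\subset G(P_i)\subset P_i$. Property (d) holds because $B\subset P_2$.

To prove isolation and (c), let $\sigma:\Z\to N$ be a solution for $F_\lambda$ and let $x:=\sigma(0)$. Then $\sigma$ is also a solution for $G$. So $x\in\Int N$ by \eqref{eq:key}, and $x\notin P_2$ because $\sigma(n)\in G^n(x)$. Every point of $N$ within $1/n$ of $x$ belongs to $G(\sigma(-1))$, and this set lies in $P_1$ because $\sigma(-1)\in G^{n-1}(N)$. Thus $x\in(\Int P_1)\setminus P_2=\Int(P_1\setminus P_2)$.
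\end{proof}

Applied to a constant family, the theorem shows that every isolating neighborhood contains a weak index pair. An arbitrary weak index pair for $F_\mu$ need not work for nearby parameters.

\begin{ex}
Let $X=\R$, $\Lambda=[-1,1]$, $F_\lambda(x)=\{\lambda-x/2\}$ and $N=[-3,3]$. Then $([-1,2],\emptyset)$ is a weak index pair for $F_0$ in $N$. It violates (a) for every $\lambda<0$, since $F_\lambda(2)=\{\lambda-1\}$.
\end{ex}

%-------------------------------------------------------------------
\section{Homotopy property of the Conley index}\label{sec:hom}

When $F:\Lambda\times X\mto X$ is determined by a given morphism, each $F_\lambda$ is determined by the restriction of that morphism over $\{\lambda\}\times X$. The index for $F_\lambda$ refers to this restriction.

\begin{thm}[{\bf Homotopy property}, cf. {\cite[Theorem 6.1]{B17}}]\label{thm:hom}
Let $\Lambda\subset\R$ be a compact interval. Let $F:\Lambda\times X\mto X$ be a usc map with compact values, determined by a given morphism, such that each $F_\lambda$ is a dmds. If $N$ is an isolating neighborhood for every $F_\lambda$, then $C(\Inv(N,F_\lambda),F_\lambda)$ is the same for all $\lambda\in\Lambda$.
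\end{thm}

\begin{proof}
Fix $\mu\in\Lambda$ and take $\Delta$ and $P$ from Theorem \ref{thm:pair}. By (a), $F$ maps the compact pair $\Delta\times P$ into $T_N(P)$. For $\lambda\in\Delta$ define $j_\lambda:P\to\Delta\times P$ by $j_\lambda(x):=(\lambda,x)$. By \eqref{eq:nat},
$$
(F_\lambda)_P^*=j_\lambda^*\circ F^*_{\Delta\times P}:H^*(T_N(P))\to H^*(P).
$$
The maps $j_\lambda$ are homotopic to one another, so this homomorphism does not depend on $\lambda\in\Delta$. By \eqref{eq:I}, all $F_\lambda$ with $\lambda\in\Delta$ have the same index map on $H^*(P)$. The Conley index is therefore locally constant on $\Lambda$, and hence constant, since $\Lambda$ is connected.
\end{proof}

%-------------------------------------------------------------------
\section{Additivity property of the Conley index}\label{sec:add}

In the remaining two sections $F:X\mto X$ is a dmds determined by a given morphism. The extended system is used in \cite{B17} because the images of the two summands may overlap. The overlap turns out to be harmless, as it occurs where the relevant cohomology classes vanish.

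\begin{thm}[{\bf Additivity property}, cf. {\cite[Theorem 5.3]{B17}}]\label{thm:add}
Let $S_1,S_2$ be disjoint isolated invariant sets with $F(S_1)\cap S_2=F(S_2)\cap S_1=\emptyset$. Then $S:=S_1\cup S_2$ is an isolated invariant set and
$$
C(S,F)=C(S_1,F)\times C(S_2,F).
$$
\end{thm}

\begin{proof}
The graph of $F$ is closed and misses the compact set $(S_1\times S_2)\cup(S_2\times S_1)$. Hence sufficiently small isolating neighborhoods $N_1,N_2$ of $S_1,S_2$ are disjoint and satisfy
\begin{equation}\label{eq:sep}
F(N_1)\cap N_2=F(N_2)\cap N_1=\emptyset.
\end{equation}
A solution in $N:=N_1\cup N_2$ stays in one of the two sets, so $N$ is an isolating neighborhood of $S$. By Theorem \ref{thm:pair} there are weak index pairs $P^1$ in $N_1$ and $P^2$ in $N_2$. Their union $P$ inherits (c) and (d), and it inherits (a) by \eqref{eq:sep}. So $P$ is a weak index pair in $N$. Restriction identifies $H^*(P)$ with $H^*(P^1)\times H^*(P^2)$.

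Put $T:=T_{N_1}(P^1)$ and note that $T_N(P)\subset T$. Given $a\in H^*(P^1)$, let $u\in H^*(T)$ be the class with $u|_{P^1}=a$. Both $P^2_1$ and $F(P^2_1)$ lie in $X\setminus N_1\subset T_2$. Since $H^*(T_2,T_2)=0$, we get $u|_{P^2}=0$ and $F_{P^2}^*u=0$. Now \eqref{eq:nat} and \eqref{eq:I} give
$$
I_P(a,0)=I_P(u|_P)=F_P^*u=(F_{P^1}^*u,\,F_{P^2}^*u)=(I_{P^1}a,\,0).
$$
By symmetry, $I_P=I_{P^1}\times I_{P^2}$. Kernels and images of the iterates of a product are computed componentwise, so $L$ preserves this product.
\end{proof}

%-------------------------------------------------------------------
\section{Independence of the weak index pair}\label{sec:ind}

In Theorem \ref{thm:hom} the set $N$ is fixed, so only the following part of \cite[Theorem 6.4]{BM16} is involved. The proof condenses the argument of \cite[Sections 5 and 6]{BM16} and is not new. With it, Theorem \ref{thm:hom} depends on no earlier theorem about the Conley index.

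\begin{prop}
If $P$ and $Q$ are weak index pairs in the same isolating neighborhood $N$, then $L(H^*(P),I_P)\cong L(H^*(Q),I_Q)$.
\end{prop}

\begin{proof}
Write $f(A):=F(A)\cap N$. Formula \eqref{eq:I} makes sense for all compact pairs in $N$ satisfying (a) and (d). If $R\subset R'$ are two such pairs, then the restriction $r:H^*(R')\to H^*(R)$ intertwines their index maps, by \eqref{eq:nat}. Suppose also that $f(R')\subset R$. Then $F(R')\subset T_N(R)$, and we can define $s:H^*(R)\to H^*(R')$ by $s(u|_R):=F^*_{R'}u$ for $u\in H^*(T_N(R))$. We have $rs=I_R$ and $sr=I_{R'}$. So $s$ also intertwines the index maps, and $L(r)L(s)$ and $L(s)L(r)$ are automorphisms. Hence $L(r)$ is an isomorphism.

The pair $P\cap Q$ satisfies (a), (c) and (d), so we may assume that $P\subset Q$. The open set $W:=(\Int P_1)\setminus Q_2$ contains $\Inv(N,F)$. There is an $m$ such that every solution $[0,m]\to N$ meets $W$, for otherwise a diagonal argument would give a solution $\Z\to N\setminus W$. By (a), it follows that $f^m(N)\subset P_1$ and $f^m(Q_2)=\emptyset$. For $j\ge0$ put
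$$
P^j:=(P_1,\;P_2\cup f^j(P_1\cap Q_2)),\qquad Q^j:=(P_1\cup Q_2\cup f^j(Q_1),\;Q_2).
$$
These compact pairs satisfy (d), and we have $f(P^j)\subset P^{j+1}\subset P^j$ and $f(Q^j)\subset Q^{j+1}\subset Q^j$. By the first paragraph, $P=P^m$ has the same Leray reduction as $P^0=(P_1,P_1\cap Q_2)$, and $Q=Q^0$ has the same reduction as $Q^m=(P_1\cup Q_2,Q_2)$. Finally, the restriction $H^*(Q^m)\to H^*(P^0)$ intertwines the index maps and is an isomorphism by strong excision.
\end{proof}

%-------------------------------------------------------------------
\end{document}
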